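\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\allowdisplaybreaks
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Coifman--Rochberg theorem for $JN_p$]{The Coifman--Rochberg theorem for the John--Nirenberg space holds exactly in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Coifman and Rochberg, every $BMO$ function is a difference of two functions of bounded lower oscillation. We determine when the same is true for the John--Nirenberg space $JN_p$, $1<p<\infty$, and its lower oscillation counterpart $LJN_p$. On the line $JN_p=LJN_p-LJN_p$, although the maximal operator is unbounded there. In every higher dimension we construct a $JN_p$ function that has no majorant in $LJN_p$ and lies outside the closed linear span of $LJN_p$. For the dyadic spaces the decomposition holds in all dimensions.
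\end{abstract}

\maketitle

\section{Introduction}

The space $BMO$ goes back to the 1961 article of John and Nirenberg \cite{JN}. One of the basic results on its structure is due to Coifman and Rochberg \cite{CR}. They replaced the mean oscillation by the lower oscillation $f_Q-\essinf_Q f$, which leads to the cone $BLO$, and proved that
\[
BMO=BLO-BLO.
\]
Bennett \cite{Be} showed that on a cube the Hardy--Littlewood maximal operator maps $BMO$ into $BLO$. This provides each $BMO$ function with a canonical majorant in $BLO$.

The article \cite{JN} also contains the condition that defines the John--Nirenberg space $JN_p$, see Definition \ref{def}. On a cube this space lies between $L^p$ and $L^{p,\infty}$, and Dafni, Hyt\"onen, Korte and Yue \cite{DHKY} proved that it is larger than $L^p$. Kinnunen and Myyryl\"ainen \cite{KM} showed that the dyadic maximal operator is bounded on the dyadic space $JN_p^d$.

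Recently Dafni, Gibara and Takala \cite{DGT} introduced the cone $LJN_p$, which is related to $JN_p$ as $BLO$ is to $BMO$. They showed that it contains functions outside $L^p$ and that the dyadic maximal operator maps $JN_p^d$ into $LJN_p^d$. They also showed that the Hardy--Littlewood maximal operator does not even map $LJN_p$ into $JN_p$. Two structural questions remain. Is every $JN_p$ function a difference of two $LJN_p$ functions? Does it at least have some majorant in $LJN_p$? We have not seen these questions stated in print, and as far as we know the answers were unknown in every dimension.

Our main result is that both answers are positive for $n=1$ and negative for $n\ge2$, for every $1<p<\infty$. See Theorems \ref{thm:line} and \ref{thm:higher} and Corollary \ref{cor}. For $n\geq 2$ the differences of $LJN_p$ functions are not even dense in $JN_p$. Moreover, in these dimensions no operator $T$ with $Tf\ge|f|$ maps $JN_p$ into $LJN_p$. Hence the failure of Bennett's theorem found in \cite{DGT} cannot be repaired by choosing another maximal operator.

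On the line, the oscillation of a $JN_p$ function on an interval $I$ is bounded by
\[
\left(\frac{\nu(I)}{|I|}\right)^{1/p}
\]
for a finite measure $\nu$. The difficulty is that $\nu$ need not be doubling, so we can neither enlarge intervals nor create jumps where $\nu$ has little mass. We first approximate the function by step functions. This is a stopping time argument of the kind used for $BMO$ by Varopoulos \cite{Va} and by Garnett and Jones \cite{GJ}, see also \cite{Le}, and it converges because $t^{1/p}$ is strictly concave. We then spread each jump along the measure $\nu$. In higher dimensions we place a variant of the examples in \cite{DHKY,DGT} in a diagonal direction. The corner of a cube can then cross the singular set while meeting only a small part of it, which leaves room for many generations of disjoint cubes.

In Section \ref{sec:prelim} we also show that $JN_p^d=LJN_p^d-LJN_p^d$ in every dimension.

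\section{Preliminaries}\label{sec:prelim}

Cubes are open and their edges are parallel to the coordinate axes. The side length of $Q$ is $l(Q)$, and $rQ$ is the concentric cube of side length $r\,l(Q)$. The set $X$ is a bounded cube in $\R^n$ or $\R^n$ itself. Functions are real valued and integrable on every cube $Q\subseteq X$, and $f_E=\fint_E f$ is the average of $f$ over $E$. We fix $1<p<\infty$ and write $p'=p/(p-1)$. The constants $c,C>0$ depend only on $n$ and $p$.

\begin{definition}[$JN_p$ and $LJN_p$]\label{def}
The mean oscillation and the lower oscillation of $f$ on a cube $Q$ are
\[
\Osc(f,Q):=\fint_Q|f-f_Q|\quad\text{and}\quad \Low(f,Q):=f_Q-\essinf_Q f .
\]
We set
\[
\|f\|_{JN_p(X)}^p:=\sup\sum_i|Q_i|\,\Osc(f,Q_i)^p,\qquad
\|f\|_{LJN_p(X)}^p:=\sup\sum_i|Q_i|\,\Low(f,Q_i)^p,
\]
where the suprema run over all families of pairwise disjoint cubes $Q_i\subseteq X$. The classes $JN_p(X)$ and $LJN_p(X)$ consist of the functions for which the respective quantity is finite. Allowing only dyadic subcubes of a cube $Q_0$ gives $JN_p^d(Q_0)$ and $LJN_p^d(Q_0)$.
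\end{definition}

We have $\Osc(f,Q)\le2\Low(f,Q)$, and $\|\cdot\|_{LJN_p(X)}$ is subadditive and positively homogeneous. Thus $LJN_p(X)$ is a convex cone in $JN_p(X)$, and its linear span is $LJN_p(X)-LJN_p(X)$. H\"older's inequality gives
\begin{equation}\label{eq:Lp}
\|f\|_{LJN_p(X)}\le\|f\|_{L^p(X)}\qquad\text{if } f\ge0 .
\end{equation}
Every $f\in LJN_p(X)$ is essentially bounded from below. This is clear when $X$ is a cube. When $X=\R^n$, the lower oscillations on the cubes $(-2^k,2^k)^n$ decay geometrically, so the averages and the essential infima over these cubes converge to a finite limit.

We use two known theorems. The first is the weak $L^p$ estimate of John and Nirenberg in its integrated form. The second is due to Korte and Takala.

\begin{theorem}[\cite{JN}]\label{thm:JN}
Let $Q_0$ be a cube and $f\in JN_p(Q_0)$. For every measurable set $E\subseteq Q_0$ we have
\[
\int_E|f-f_{Q_0}|\le C\|f\|_{JN_p(Q_0)}|E|^{1/p'} .
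\]
\end{theorem}

\begin{theorem}[\cite{KT}]\label{thm:KT}
Let $Q_0$ be a cube and $f\in JN_p(Q_0)$. Then $|Q|^{1/p}\fint_Q|f|\to0$ as $l(Q)\to0$, uniformly over the cubes $Q\subseteq Q_0$.
\end{theorem}

Next we carry out the stopping time argument. Let $\mathcal D_k$ be the family of dyadic subcubes of $Q_0$ of side length $2^{-k}l(Q_0)$, and let $\mathcal D=\bigcup_{k\geq 0}\mathcal D_k$. Two cubes of $\mathcal D_k$ are \emph{neighbours} if their closures meet. Let $\nu\colon\mathcal D\to(0,\infty)$ be superadditive, that is, $\sum_i\nu(Q_i)\le\nu(Q)$ whenever the cubes $Q_i\subseteq Q$ are pairwise disjoint. We write
\begin{equation}\label{eq:omega}
\omega(Q):=\left(\frac{\nu(Q)}{|Q|}\right)^{1/p},\qquad a(Q):=|Q|\,\omega(Q)=|Q|^{1/p'}\nu(Q)^{1/p}.
\end{equation}
By H\"older's inequality $a$ is superadditive as well.

\begin{lemma}\label{lem:stop}
Suppose that $\Osc(f,Q)\le\omega(Q)$ for all $Q\in\mathcal D$. Then there are numbers $F(Q)$, $Q\in\mathcal D$, such that $F(Q_0)=f_{Q_0}$ and
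\begin{align}
&|F(Q)-f_Q|\le4\omega(Q)&&\text{for all }Q\in\mathcal D,\label{eq:close}\\
&\sum_{Q\subseteq R,\ Q\text{ active}}a(Q)\le Ca(R)&&\text{for all }R\in\mathcal D.\label{eq:carleson}
\end{align}
Here $Q\in\mathcal D$ is called active if $F(Q')\ne F(Q)$ for some child or neighbour $Q'$ of $Q$.
\end{lemma}

\begin{proof}
For $T\in\mathcal D$ let $\mathcal C(T)$ consist of the maximal dyadic cubes $S\subsetneq T$ such that
\[
|f_S-f_T|>2\omega(T)\qquad\text{or}\qquad r_S:=\frac{\omega(S)^p}{\omega(T)^p}\notin\left[\tfrac12,2\right].
\]
Let $\mathcal S$ be the smallest family that contains $Q_0$ and includes $\mathcal C(T)$ whenever $T\in\mathcal S$. Let $\pi(Q)$ be the smallest cube of $\mathcal S$ containing $Q$, and put $F(Q):=f_{\pi(Q)}$. By construction
\begin{equation}\label{eq:tree}
|f_Q-F(Q)|\le2\omega(\pi(Q)),\qquad \tfrac12\omega(\pi(Q))\le\omega(Q)\le2\omega(\pi(Q)),
\end{equation}
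and \eqref{eq:close} follows.

Fix $T\in\mathcal S$ and write $m_S=|S|/|T|$ for $S\in\mathcal C(T)$. Let $m$ be the sum of $m_S$ over those $S$ for which $r_S\notin[\frac12,2]$. The remaining cubes satisfy $\int_S|f-f_T|>2\omega(T)|S|$, so they cover at most half of $T$. Hence
\[
\sum_S m_S\le\min\{1,\tfrac12+m\},\qquad\text{and also}\qquad\sum_Sm_Sr_S\le1
\]
by superadditivity. By strict concavity, $r^{1/p}\le\frac1{p'}+\frac rp$ for $r\geq 0$, and the two sides differ by at least some $\delta=\delta(p)>0$ when $r\notin[\frac12,2]$. Considering the cases $m\ge\frac14$ and $m<\frac14$ we obtain
\[
\sum_{S\in\mathcal C(T)}\frac{a(S)}{a(T)}=\sum_Sm_Sr_S^{1/p}
\le\frac1{p'}\sum_Sm_S+\frac1p-\delta m\le1-\frac14\min\Big\{\delta,\frac1{p'}\Big\}.
\]
Now fix $R\in\mathcal D$ and let $\mathcal S_R=\{R\}\cup\{T\in\mathcal S:T\subsetneq R\}$. Summing a geometric series below each maximal cube of $\mathcal S_R\setminus\{R\}$, and using the superadditivity of $a$, we get
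\begin{equation}\label{eq:tops}
\sum_{T\in\mathcal S_R}a(T)\le Ca(R).
\end{equation}

For $T\in\mathcal S_R$ let $\mathcal M(T)$ be the family of maximal cubes of $\mathcal S$ strictly inside $T$. Let $\mathcal T(T)$ consist of the dyadic cubes $Q\subseteq T$ that are not contained in any cube of $\mathcal M(T)$. The families $\mathcal T(T)$ partition the dyadic subcubes of $R$. The map $\pi$ is constant on $\mathcal T(T)$. Thus $F$ is constant there, and $\omega\le4\omega(T)$ there by \eqref{eq:tree}.

An active cube $Q\in\mathcal T(T)$ therefore has a child or a neighbour outside $\mathcal T(T)$. In the first case $Q$ is the parent of a cube of $\mathcal M(T)$. In the second case there is $S\in\mathcal M(T)\cup\{T\}$ such that $l(Q)\le l(S)$ and $\overline Q$ meets $\partial S$. For a fixed $S$, the measures of all such cubes add up to at most $C\sum_{j\geq 0}2^{-j}|S|$. Since the cubes of $\mathcal M(T)$ are disjoint, the measures of the active cubes in $\mathcal T(T)$ add up to at most $C|T|$. Their contribution to \eqref{eq:carleson} is thus at most $Ca(T)$, and \eqref{eq:tops} finishes the proof.
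\end{proof}

In the situation of the lemma, let $F_k$ be the function that equals $F(Q)$ on each $Q\in\mathcal D_k$. If $Q'$ is a child of $Q\in\mathcal D_k$, then $\omega(Q')\le2^{n}\omega(Q)$ and $|f_{Q'}-f_Q|\le2^n\omega(Q)$. By \eqref{eq:close},
\begin{equation}\label{eq:vertical}
\int_Q|F_{k+1}-F_k|\le
\begin{cases}Ca(Q),&\text{if $Q$ is active},\\0,&\text{otherwise.}\end{cases}
\end{equation}
So \eqref{eq:carleson} shows that $F_k$ converges in $L^1(Q_0)$ to a function $F_\infty$. The dyadic averages of $f$ converge to $f$ in $L^1(Q_0)$. Hence \eqref{eq:close} and Fatou's lemma give
\begin{equation}\label{eq:b}
\|b\|_{L^p(Q_0)}\le4\nu(Q_0)^{1/p},\qquad\text{where } b:=f-F_\infty .
\end{equation}
This already settles the dyadic case. We write $v^+$ and $v^-$ for the positive and negative parts of a function $v$.

\begin{proposition}\label{prop:dyadic}
Let $Q_0\subset\R^n$ be a cube and $f\in JN_p^d(Q_0)$. Then $f=g_1-g_2$, where $\|g_i\|_{LJN_p^d(Q_0)}\le C\|f\|_{JN_p^d(Q_0)}$ for $i=1,2$.
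\end{proposition}

\begin{proof}
We may assume that $\|f\|_{JN_p^d(Q_0)}=1$. Apply Lemma \ref{lem:stop} with $\nu(Q)=\|f\|_{JN_p^d(Q)}^p+|Q|/|Q_0|$, and put $G_\pm=\sum_k(F_{k+1}-F_k)^\pm$. If $R\in\mathcal D_m$, the terms with $k<m$ are constant on $R$. By \eqref{eq:vertical} and \eqref{eq:carleson},
\[
\Low(G_\pm,R)\le\sum_{k\ge m}\fint_R|F_{k+1}-F_k|\le C\omega(R).
\]
Hence $\|G_\pm\|_{LJN_p^d(Q_0)}^p\le C\nu(Q_0)\leq C$. In view of \eqref{eq:Lp} and \eqref{eq:b}, we can take $g_1=f_{Q_0}+b^++G_+$ and $g_2=b^-+G_-$.
\end{proof}

\section{The decomposition on the line}

The functions $G_\pm$ in the last proof have jumps at dyadic points, also at points near which $f$ is constant. The next proposition avoids this. We use the notation \eqref{eq:omega} for arbitrary intervals.

\begin{proposition}\label{prop:line}
Let $I_0=(0,1)$, and let $\nu$ be a finite Borel measure on $I_0$ that has no atoms and is positive on every subinterval. Suppose that $\Osc(f,I)\le\omega(I)$ for all intervals $I\subseteq I_0$. Then
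\[
f=f_{I_0}+b+G_+-G_-,
\]
where $\|b\|_{L^p(I_0)}\le4\nu(I_0)^{1/p}$, and the functions $G_\pm\in L^1(I_0)$ satisfy $\Low(G_\pm,I)\le C\omega(I)$ for all intervals $I\subseteq I_0$.
\end{proposition}

\begin{proof}
Let $F(Q)$, $F_k$ and $b$ be as in Section \ref{sec:prelim}, with $Q_0=I_0$. For an interval $I\subseteq I_0$ let $A_k(I)$ be the sum of $a(Q)$ over the active intervals $Q\in\mathcal D_k$ contained in $I$. Applying \eqref{eq:carleson} to the maximal dyadic subintervals of $I$, and then H\"older's inequality, gives
\begin{equation}\label{eq:A}
\sum_{k=0}^\infty A_k(I)\le Ca(I).
\end{equation}

Let $\mathcal B_k$ be the family of intervals $B$ whose left and right halves $B_l$ and $B_r$ belong to $\mathcal D_k$. The jump of $F_k$ at the midpoint of $B$ is $j_B:=F(B_r)-F(B_l)$. Since $|f_{B_r}-f_{B_l}|\le2\Osc(f,B)$, the estimate \eqref{eq:close} yields
\begin{equation}\label{eq:jump}
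|j_B|\le C\omega(B),\qquad\text{and so}\qquad |j_B||B|\le C\big(a(B_l)+a(B_r)\big).
\end{equation}
If $j_B\ne0$, then both halves of $B$ are active. We spread each jump over $B$ according to $\nu$ by setting
\[
u_k(x):=F\big((0,2^{-k})\big)+\sum_{B\in\mathcal B_k}j_B\,\frac{\nu(B\cap(0,x))}{\nu(B)},\qquad D_k:=u_{k+1}-u_k .
\]
Then $u_0=f_{I_0}$ and
\begin{equation}\label{eq:uF}
|u_k-F_k|\le\sum_{B\in\mathcal B_k}|j_B|\chi_B\quad\text{almost everywhere.}
\end{equation}
In particular $\|u_k-F_k\|_{L^1(I_0)}\le CA_k(I_0)\to0$, so $u_k\to F_\infty$ in $L^1(I_0)$.

For every interval $I'\subseteq I_0$ we have by \eqref{eq:jump}
\[
|j_B|\frac{\nu(B\cap I')}{\nu(B)}\le C\frac{\nu(B\cap I')}{|B|^{1/p}\,\nu(B)^{1/p'}}\le C\left(\frac{\nu(I')}{|B|}\right)^{1/p}.
\]
If $|I'|\le8\cdot2^{-k}$, then only boundedly many intervals of $\mathcal B_k\cup\mathcal B_{k+1}$ meet $I'$. Therefore
\begin{equation}\label{eq:ramp}
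\sup_{x,y\in I'}|D_k(x)-D_k(y)|\le C\big(2^k\nu(I')\big)^{1/p}\qquad\text{if }|I'|\le8\cdot2^{-k}.
\end{equation}
The point of this estimate is that it involves no mass outside $I'$.

Fix an interval $I\subseteq I_0$ and suppose that $8\cdot2^{-k}<|I|$. Let $I_k$ be the union of the closures of those $Q\in\mathcal D_k$ for which $3Q\subseteq I$. This is a nonempty interval, and every $B\in\mathcal B_k\cup\mathcal B_{k+1}$ that overlaps it is contained in $I$. By \eqref{eq:vertical}, \eqref{eq:jump} and \eqref{eq:uF},
\begin{align*}
\int_{I_k}|D_k|&\le\int_{I_k}\big(|u_{k+1}-F_{k+1}|+|F_{k+1}-F_k|+|F_k-u_k|\big)\\
&\le C\big(A_k(I)+A_{k+1}(I)\big).
\end{align*}
The set $I\setminus I_k$ consists of two intervals of length at most $2\cdot2^{-k}$. Let $E$ be one of them, and let $Q\in\mathcal D_k$ be the adjacent interval inside $I_k$. By \eqref{eq:ramp} we have $|D_k|\le\fint_Q|D_k|+C(2^k\nu(I))^{1/p}$ on $E$. It follows that
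\[
\int_I|D_k|\le C\big(A_k(I)+A_{k+1}(I)\big)+C2^{-k/p'}\nu(I)^{1/p}.
\]
Summing over $k$ and using \eqref{eq:A}, we arrive at
\begin{equation}\label{eq:small}
\sum_{k:\ 2^k>8/|I|}\ \int_I|D_k|\le Ca(I).
\end{equation}

Each $D_k$ is bounded, so \eqref{eq:small} with $I=I_0$ shows that the functions $G_\pm:=\sum_kD_k^\pm$ are integrable. We have $F_\infty=f_{I_0}+G_+-G_-$, and the bound for $b$ is \eqref{eq:b}. Finally we estimate the lower oscillation on $I$. For the terms with $2^k\le8/|I|$ we use \eqref{eq:ramp}, which remains true for $D_k^\pm$. The other terms are nonnegative, and for them we use \eqref{eq:small}. This gives
\[
\Low(G_\pm,I)\le C\sum_{k:\ 2^k\le8/|I|}\big(2^k\nu(I)\big)^{1/p}+C\frac{a(I)}{|I|}\le C\omega(I).\qedhere
\]
\end{proof}

To apply the proposition we need a measure. It is constructed in the usual way for variation norms, and Theorem \ref{thm:KT} shows that it has no atoms.

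\begin{lemma}\label{lem:measure}
If $\|f\|_{JN_p(I_0)}=1$, then the assumptions of Proposition \ref{prop:line} hold for some $\nu$ with $\nu(I_0)=2$.
\end{lemma}

\begin{proof}
For $0\le s<t\le1$ put
\[
\Phi(s,t)=(t-s)\,\Osc(f,(s,t))^p,\qquad V(s,t)=\|f\|_{JN_p((s,t))}^p,\qquad V(t)=V(0,t),
\]
and let $\Phi(t,t)=0$ and $V(0)=0$. The function $\Phi$ is continuous off the diagonal since $f$ is integrable, and on the diagonal by Theorem \ref{thm:KT}. Hence it is uniformly continuous. Joining families of intervals shows that
\begin{equation}\label{eq:V}
\Phi(s,t)\le V(s,t)\le V(t)-V(s).
\end{equation}

By the continuity of $\Phi$, the supremum defining $V(s,t)$ may be taken over finite families that are compactly contained in $(s,t)$. So $V$ is left continuous, and by \eqref{eq:V}
\[
V(s,t)=\lim_{s'\downarrow s}V(s',t)\le V(t)-V(s+).
\]
Thus $V(s,t)\to0$ as $t\downarrow s$. At most one interval of a disjoint family contains the point $s$, and we can cut that interval at $s$. Therefore
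\[
V(t)\le V(s)+V(s,t)+\sup_{0\leq x\leq s\leq y\le t}|\Phi(x,y)-\Phi(x,s)|,
\]
and $V$ is right continuous too. By \eqref{eq:V}, the Stieltjes measure of $t\mapsto V(t)+t$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:line}
Let $X$ be a bounded interval or $\R$, and let $f\in JN_p(X)$. Then $f=g_1-g_2$, where
\[
\|g_1\|_{LJN_p(X)}+\|g_2\|_{LJN_p(X)}\le C\|f\|_{JN_p(X)} .
\]
\end{theorem}

\begin{proof}
If $X$ is bounded, we may assume by scaling that $X=I_0$ and $\|f\|_{JN_p(I_0)}=1$. Lemma \ref{lem:measure} and Proposition \ref{prop:line} give $|I|\,\Low(G_\pm,I)^p\le C\nu(I)$ for every $I$, so $\|G_\pm\|_{LJN_p(I_0)}\le C$. By \eqref{eq:Lp} we can take $g_1=f_{I_0}+b^++G_+$ and $g_2=b^-+G_-$.

If $X=\R$, decompose $f=g_{1,m}-g_{2,m}$ on $(-m,m)$ for $m=1,2,\dots$. After subtracting the same constant from both functions, $g_{1,m}$ has average zero on $(-1,1)$. Fix $1<r<p$. By Theorem \ref{thm:JN}, the functions $g_{1,m}$ with $m\geq m_0$ are bounded in $L^{p,\infty}(-m_0,m_0)$, and hence in $L^r(-m_0,m_0)$, for each $m_0$. So a subsequence converges weakly in $L^r$ on every bounded interval to a function $g_1$. Along this subsequence $g_{2,m}$ converges to $g_2:=g_1-f$. The functional
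\[
\Low(g,I)=\sup_{E\subseteq I,\ |E|>0}(g_I-g_E)
\]
is weakly lower semicontinuous. Hence the estimates pass to the limit for each finite family of disjoint intervals, which proves the claim.
\end{proof}

\section{Failure of the decomposition in higher dimensions}

In this section $n\ge2$. Let $\lambda_k=4^{-k^2}$, so that $\lambda_{k+1}/\lambda_k\le\frac14$ and $\lambda_{k+1}/\lambda_k\to0$. Let $\mathcal J_0=\{[0,1]\}$. We obtain $\mathcal J_{k+1}$ by taking from each $J\in\mathcal J_k$ the two closed subintervals of length $\lambda_{k+1}$ at its ends. Let $E_k$ be the union of the $2^k$ intervals of $\mathcal J_k$, and let $\sigma$ be the probability measure with $\sigma(J)=2^{-k}$ for all $k$ and $J\in\mathcal J_k$. Define
\[
H_k:=|E_k|^{-1/p}=(2^k\lambda_k)^{-1/p},\qquad \varphi:=\sum_{k=0}^\infty H_k\chi_{E_k}.
\]
Then $H_{k+1}\ge2^{1/p}H_k$, and $\varphi\in L^r(\R)$ for $1\le r<p$. The function $\varphi$ is a simplified form of the examples in \cite[Section 3]{DHKY} and \cite[Example 3.10]{DGT}.

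On $\R^n$ we use the coordinates
\[
t=x_1+x_2,\qquad y=(u,z),\qquad\text{where } u=x_1-x_2,\quad z=(x_3,\dots,x_n).
\]
The variable $z$ is absent when $n=2$. We have $dx=\frac12\,dt\,dy$, and the cube with centre $(t_0,u_0,z_0)$ and side length $l$ is
\begin{equation}\label{eq:diamond}
\big\{|t-t_0|+|u-u_0|<l,\ |z-z_0|_\infty<l/2\big\}.
\end{equation}
Let $P$ be the cube $\{|x|_\infty<4\}$ and let $Y=(-1,1)^{n-1}$. Denote by $Z_k\subset P$ the set of points such that $y\in Y$ and $t$ lies in the middle half of an interval of $\mathcal J_k$. Its measure is a constant multiple of $H_k^{-p}$.

By Theorem \ref{thm:JN}, the average of a $JN_p$ function over $Z_k$ grows at most like $H_k$. The next proposition says that an $LJN_p$ function cannot keep up this rate, while Lemma \ref{lem:example} gives a $JN_p$ function that does.

\begin{proposition}\label{prop:small}
If $g\in LJN_p(P)$ is nonnegative, then
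\[
\liminf_{k\to\infty}\ \frac1{H_k}\fint_{Z_k}g=0 .
\]
\end{proposition}

\begin{proof}
We write $C_g$ for constants that depend only on $n$, $p$ and $g$. Fix integers $N,K\ge1$ and put $\eta=1/(12N)$. Choose $k_0\geq 1$ such that
\begin{equation}\label{eq:k0}
(3+2K)\lambda_{k+1}\le\eta\lambda_k\qquad\text{for all }k\ge k_0-1 .
\end{equation}
Let $k\ge k_0$ and $y\in2Y$, and let $J\in\mathcal J_k$ have midpoint $m_J$ and right endpoint $d_J$. We consider two cubes, both contained in $P$:
\begin{itemize}
\item $Q_{J,y}$ has centre $(m_J,y)$ and side length $l_k:=(\frac12+2\eta)\lambda_k$,
\item $W_{J,y}$ has centre $(d_J+(\eta+K)\lambda_k,\,y)$ and side length $K\lambda_k$.
\end{itemize}
By \eqref{eq:diamond}, both of them contain the cube with centre $(d_J+\frac32\eta\lambda_k,y)$ and side length $\frac12\eta\lambda_k$. The average of $g$ over this small cube is at least $\essinf_{Q_{J,y}}g$. It is at most $\essinf_{W_{J,y}}g+(2K/\eta)^n\Low(g,W_{J,y})$. Hence
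\begin{equation}\label{eq:chain}
g_{Q_{J,y}}\le g_{W_{J,y}}+(2K/\eta)^n\Low(g,W_{J,y})+\Low(g,Q_{J,y}).
\end{equation}
All terms are lower semicontinuous in $y$, and so measurable. Let $\langle\cdot\rangle_k$ denote the average over $J\in\mathcal J_k$ and $y\in2Y$. We estimate the average of each term.

\textbf{Step 1: the mean values.}
Let $x\in Z_k$ be a point whose $t$-coordinate lies in $J$. By \eqref{eq:diamond}, the set of $y\in 2Y$ with $x\in Q_{J,y}$ has measure at least $c\lambda_k^{n-1}$. Fubini's theorem gives
\begin{equation}\label{eq:lower}
\langle g_{Q_{J,y}}\rangle_k\ge c\fint_{Z_k}g .
\end{equation}

The projection of $W_{J,y}$ to the $t$-axis is
\[
T_J=\big(d_J+\eta\lambda_k,\ d_J+(\eta+2K)\lambda_k\big).
\]
The gaps of $E_k$ have length at least $\lambda_{k-1}/2$. So by \eqref{eq:k0}, $T_J$ lies in the component of $\R\setminus\bigcap_mE_m$ whose left endpoint is $d_J$. If intervals $J$ and $J'$ of different generations have the same right endpoint, then $T_J\cap T_{J'}=\varnothing$, again by \eqref{eq:k0}. Thus all the intervals $T_J$, with $J\in\mathcal J_k$ and $k\ge k_0$, are pairwise disjoint.

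Let $U_k$ be the union of the cubes $W_{J,y}$ with $J\in\mathcal J_k$ and $y\in 2Y$. Then $|U_k|\le CK|E_k|$. A given point lies in $W_{J,y}$ for at most one $J\in\mathcal J_k$, and for a set of $y$ of measure at most $C(K\lambda_k)^{n-1}$. By Fubini's theorem and Theorem \ref{thm:JN},
\begin{equation}\label{eq:upper}
\langle g_{W_{J,y}}\rangle_k\le\frac C{K|E_k|}\int_{U_k}g\le C_gK^{-1/p}H_k .
\end{equation}

\textbf{Step 2: the oscillation on the cubes $W_{J,y}$.}
Let $\Lambda$ be a uniformly distributed random translate of the lattice $2l\,\mathbb Z^{n-1}$. For a fixed $t_0$, the cubes of side length $l$ with centres $(t_0,y)$, $y\in\Lambda$, are pairwise disjoint. Moreover, every measurable $\Psi\ge0$ satisfies
\begin{equation}\label{eq:random}
\mathbb E\sum_{y\in\Lambda\cap2Y}l^n\,\Psi(y)=2^{n-1}l\fint_{2Y}\Psi .
\end{equation}
For each $k\geq k_0$ and $J\in\mathcal J_k$ choose such a translate, with $l=K\lambda_k$. Since the intervals $T_J$ are disjoint, all the resulting cubes $W_{J,y}$ are pairwise disjoint. Taking expectations in the definition of $LJN_p$ and using $2^k\lambda_k=H_k^{-p}$, we get
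\[
\sum_{k\ge k_0}H_k^{-p}\langle\Low(g,W_{J,y})^p\rangle_k\le\|g\|_{LJN_p(P)}^p .
\]
By H\"older's inequality it follows that
\begin{equation}\label{eq:W}
\lim_{k\to\infty}H_k^{-1}\langle\Low(g,W_{J,y})\rangle_k=0 .
\end{equation}

\textbf{Step 3: the oscillation on the cubes $Q_{J,y}$.}
Fix $k_1\ge k_0$ and let $\mathcal J$ be the union of the families $\mathcal J_k$ with $k_1\le k<k_1+N$. For each $J\in\mathcal J$ of generation $k$, choose independently a uniformly distributed translate $\Lambda_J$ of $2l_k\mathbb Z^{n-1}$. Consider the cubes $Q_{J,y}$ with $J\in\mathcal J$ and $y\in\Lambda_J\cap2Y$. We discard $Q_{J,y}$ if it meets one of these cubes $Q_{J^*,y^*}$ with $J\subsetneq J^*$.

The remaining cubes are pairwise disjoint. We only need to check this for cubes that belong to disjoint intervals $J$ and $J'$. If $k$ is the smaller of the two generations, then the distance between $J$ and $J'$ is at least $\lambda_{k-1}/2\geq 2\lambda_k$. The projections of the cubes to the $t$-axis extend beyond $J$ and $J'$ by at most $2\eta\lambda_k$, so they do not meet.

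Next we bound the probability of being discarded. Suppose that $J\subsetneq J^*\in\mathcal J_k$, and that $Q_{J,y}$ and $Q_{J^*,y^*}$ have a common point $(t',u',z')$. Write $y=(u,z)$ and $y^*=(u^*,z^*)$. Since the point is in $Q_{J,y}$, we have $|u'-u|<\lambda_{k+1}$, and $t'$ is within distance $2\lambda_{k+1}$ of an endpoint of $J^*$. Since it is also in $Q_{J^*,y^*}$, \eqref{eq:diamond} gives $|u'-u^*|<2\eta\lambda_k+2\lambda_{k+1}$. By \eqref{eq:k0},
\[
|u-u^*|<3\eta\lambda_k .
\]
The possible values of $u^*$ lie in a random translate of $2l_k\mathbb Z$ that is independent of $\Lambda_J$, and $2l_k\ge\lambda_k$. So, conditionally on $\Lambda_J$, a given $J^*$ causes $Q_{J,y}$ to be discarded with probability at most $6\eta$. There are fewer than $N$ choices of $J^*$. Hence each cube remains with conditional probability at least $1-6\eta N=\frac12$.

Taking expectations and using \eqref{eq:random} with $l=l_k\geq\lambda_k/2$, we obtain
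\[
\sum_{k=k_1}^{k_1+N-1}H_k^{-p}\langle\Low(g,Q_{J,y})^p\rangle_k\le C\|g\|_{LJN_p(P)}^p ,
\]
where $C$ does not depend on $N$. Since $k_1\geq k_0$ was arbitrary, this implies
\begin{equation}\label{eq:Q}
\liminf_{k\to\infty}H_k^{-1}\langle\Low(g,Q_{J,y})\rangle_k\le C_gN^{-1/p}.
\end{equation}

Finally we average \eqref{eq:chain} and insert \eqref{eq:lower}, \eqref{eq:upper}, \eqref{eq:W} and \eqref{eq:Q}. The result is
\[
\liminf_{k\to\infty}\frac1{H_k}\fint_{Z_k}g\le C_g\big(K^{-1/p}+N^{-1/p}\big).
\]
Letting $K$ and $N$ tend to infinity proves the proposition.
\end{proof}

\begin{lemma}\label{lem:example}
There is a nonnegative, compactly supported function $f\in JN_p(\R^n)$ such that $f(x)=\varphi(x_1+x_2)$ on $P$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:phi}
\Low(\varphi,I)\le C\left(\frac{\sigma(I)}{|I|}\right)^{1/p}\qquad\text{for all bounded intervals }I\subset\R .
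\end{equation}
Let $I'$ be a subinterval of $J\in\mathcal J_k$ that shares an endpoint with $J$. Choose $m\ge k$ with $\lambda_{m+1}<|I'|\le\lambda_m$. The closure of $I'$ contains an interval of $\mathcal J_{m+1}$, and $\sigma$ has no atoms. Hence
\[
\sigma(I')\ge2^{-m-1}\ge\tfrac12H_m^p|I'|\ge\tfrac12H_k^p|I'| .
\]
If $I\not\subseteq E_k$, then every nonempty intersection $I\cap J$ with $J\in\mathcal J_k$ is such a subinterval, and so $|I\cap E_k|\le2\sigma(I)H_k^{-p}$. If $I\subseteq E_k$, then $\chi_{E_k}$ is constant on $I$. Thus
\[
\Low(\varphi,I)\le\sum_kH_k\min\Big\{1,\ \frac{2\sigma(I)}{|I|}H_k^{-p}\Big\},
\]
and \eqref{eq:phi} follows because $H_{k+1}\ge2^{1/p}H_k$.

Let $f_0(x)=\varphi(x_1+x_2)$, and let $\mu$ be the locally finite measure $\frac12\,d\sigma(t)\,dy$. Let $Q$ be the cube \eqref{eq:diamond}, and put $I_s=(t_0-s,t_0+s)$ and $\gamma=\varphi_{I_{l/2}}$. Then
\[
\fint_Q|f_0-\gamma|=\frac1{l^2}\int_0^l\int_{I_s}|\varphi-\gamma|\,dt\,ds,\qquad
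\frac{\mu(Q)}{|Q|}=\frac1{l^2}\int_0^l\sigma(I_s)\,ds .
\]
The inner integral on the left increases with $s$. For $l/2\le s\le l$ it is at most $3|I_s|\,\Osc(\varphi,I_s)$. By \eqref{eq:phi} and H\"older's inequality,
\[
\Osc(f_0,Q)\le\frac Cl\int_{l/2}^l\left(\frac{\sigma(I_s)}l\right)^{1/p}ds\le C\left(\frac{\mu(Q)}{|Q|}\right)^{1/p}.
\]
Hence $\|f_0\|_{JN_p(3P)}^p\le C\mu(3P)<\infty$.

Let $\psi$ be a $1$-Lipschitz function with $\chi_P\le\psi\le\chi_{2P}$, and put $f=\psi f_0$. Cubes with $l(Q)>1$ satisfy $|Q|\,\Osc(f,Q)^p\le(2\int_Qf)^p$, so a disjoint family of them contributes at most $(2\|f\|_{L^1})^p$. A cube with $l(Q)\le1$ that meets $2P$ is contained in $3P$, and
\[
\Osc(f,Q)\le2\Osc(f_0,Q)+C\,l(Q)\fint_Qf_0 .
\]
Choose $1\le r<p$ with $1/r\le1/p+1/n$. For these cubes H\"older's inequality gives
\[
|Q|\Big(l(Q)\fint_Qf_0\Big)^p\le\Big(\int_Qf_0^r\Big)^{p/r}.
\]
Over a disjoint family the right-hand sides add up to at most $\|f_0\|_{L^r(3P)}^p<\infty$. Thus $f\in JN_p(\R^n)$.
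\end{proof}

\begin{theorem}\label{thm:higher}
Let $n\ge2$, and let $X$ be a bounded cube in $\R^n$ or $\R^n$ itself. There is a nonnegative function $f\in JN_p(X)$ such that no $g\in LJN_p(X)$ satisfies $g\ge f$ almost everywhere, and
\[
\inf\big\{\|f-(g_1-g_2)\|_{JN_p(X)}:\ g_1,g_2\in LJN_p(X)\big\}>0 .
\]
\end{theorem}

\begin{proof}
By scaling and translation we may assume that $X=P$ or $X=\R^n$. Let $f$ be the function from Lemma \ref{lem:example}. Then $f\ge H_k$ on $Z_k$, so Proposition \ref{prop:small} rules out a majorant in $LJN_p(X)$.

Let $g_1,g_2\in LJN_p(X)$ and $v=f-g_1+g_2$. Adding constants does not change the norms, so we may assume that $g_1,g_2\ge0$. By Theorem \ref{thm:JN},
\[
H_k-\fint_{Z_k}g_1\le\fint_{Z_k}v\le v_P+C\|v\|_{JN_p(X)}H_k .
\]
We divide by $H_k$ and apply Proposition \ref{prop:small} to $g_1$. This gives $1\le C\|v\|_{JN_p(X)}$.
\end{proof}

\begin{remark}
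By \eqref{eq:phi}, the function $x\mapsto\varphi(\sqrt2\,x_1)$ belongs to $LJN_p(Q)$ for every bounded cube $Q$. A rotation turns it into $\varphi(x_1+x_2)$, which has no majorant in $LJN_p(P)$. So the $LJN_p$ condition, unlike the $BLO$ condition, depends on the choice of the coordinate axes.
\end{remark}

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $n\ge1$, and let $X$ be a bounded cube in $\R^n$ or $\R^n$ itself. The following are equivalent:
\begin{itemize}
\item[a)] $n=1$,
\item[b)] $JN_p(X)=LJN_p(X)-LJN_p(X)$,
\item[c)] the linear span of $LJN_p(X)$ is dense in $JN_p(X)$,
\item[d)] for every $f\in JN_p(X)$ there is $g\in LJN_p(X)$ with $|f|\le g$ almost everywhere.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:line} shows that a) implies b), and b) trivially implies c). Assume b) and let $f\in JN_p(X)$. Since $\Osc(|f|,Q)\le2\Osc(f,Q)$, we can write $|f|=g_1-g_2$ with $g_1,g_2\in LJN_p(X)$. The function $g_2$ is essentially bounded from below, so d) holds with $g=g_1-\essinf_Xg_2$. By Theorem \ref{thm:higher}, each of c) and d) implies a).
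\end{proof}

\end{document}
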